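\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\title{Rainbow packings in random graphs with no spare colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cG_c(G,p)$ be the $p$-random subgraph of $G$ with a uniformly random $c$-edge-coloring. We prove a general theorem on packing rainbow subgraphs in this model, in which $c$ may equal the number of edges of a single subgraph. It implies that for all $C\log n/n\le p\le 1$, the largest number of edge-disjoint rainbow Hamilton cycles in $\cG_n(K_n,p)$ is w.h.p.\ $np/2-\Theta(\sqrt{np\log n})$, and the largest number of edge-disjoint rainbow perfect matchings in $\cG_n(K_{n,n},p)$ is w.h.p.\ $np-\Theta(\sqrt{np\log n})$. This proves two conjectures of Ferber, Kronenberg, Mousset and Shikhelman, who asked for $(1+o(1))n$ colors and an error of $o(np)$. We also sharpen their main theorem. For every $n$-vertex graph $G$, every $k\ge1$ and $\tau=\delta(G)p/(2k)$, the graph $\cG_{kn}(G,p)$ w.h.p.\ contains $\tau-O(\sqrt{\tau\log n})$ edge-disjoint rainbow subgraphs, which can be taken to have exactly the distribution of the random $k$-out subgraph of $G$.
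\end{abstract}

\section{Introduction}

For a graph $G$, a probability $p$ and a positive integer $c$, let $\cG_c(G,p)$ be the distribution of the colored graph in which every edge of $G$, independently, is absent with probability $1-p$ and otherwise carries a uniformly random color from $[c]$. We abbreviate $\cG_c(K_n,p)$ to $\cG_c(n,p)$. A subgraph is \emph{rainbow} if no color appears on it twice.

Much is known about finding one rainbow Hamilton cycle in $\cG_c(n,p)$. After work of Cooper and Frieze~\cite{CF} and of Frieze and Loh~\cite{FL}, Ferber and Krivelevich~\cite{FK} showed that $(1+\eps)n$ colors suffice at the Hamiltonicity threshold. Bal and Frieze~\cite{BF} and Ferber~\cite{Fe} showed that exactly $n$ colors suffice once $p\ge C\log n/n$. Results with no spare colors now hold for all spread families~\cite{BFM,HY}; see~\cite{AHPT} for recent applications.

Packing is less well understood. Without colors, a binomial random graph $H$ w.h.p.\ contains $\lfloor\delta(H)/2\rfloor$ edge-disjoint Hamilton cycles~\cite{KKO,KS,KO}. The rainbow problem was raised by Ferber, Kronenberg, Mousset and Shikhelman~\cite{FKMS}. Their tool is the random subgraph $\cG_{k\text{-out}}(G)$, which is the union of $k$ distinct random edges chosen independently at every vertex. For fixed $k\geq2$ and $\delta(G)p=\omega(\log n)$, their main theorem finds $(1-o(1))\delta(G)p/(2k)$ edge-disjoint rainbow subgraphs of $\cG_{kn}(G,p)$, each of which has any given increasing property with at least the probability that $\cG_{k\text{-out}}(G)$ has it, up to $n^{-\omega(1)}$. They deduced that $23n$ colors give $(1-o(1))np/46$ edge-disjoint rainbow Hamilton cycles in $\cG_c(n,p)$. They conjectured \cite[Conjectures 1.6 and 1.7]{FKMS} that for $p=\omega(\log n/n)$ and some $c=(1+o(1))n$, there are w.h.p.\ $(1-o(1))np$ edge-disjoint rainbow perfect matchings in $\cG_c(K_{n,n},p)$, and $(1-o(1))np/2$ edge-disjoint rainbow Hamilton cycles in $\cG_c(n,p)$.

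The closest results towards these conjectures that we know of are the following. Ferber and Krivelevich~\cite{FK} obtained $(1-\eps)np/2$ cycles with $C_\eps n$ colors. With $n$ colors, splitting the graph at random and applying the results on one cycle gives $\Omega(np/\log n)$ cycles. Approximate rainbow decompositions of dense graphs, under conditions that leave spare colors, appear in~\cite{KKKO,MPS}. Ferber and Vu~\cite{FV} found asymptotically optimal packings of perfect matchings in random $3$-partite hypergraphs of degree at least $\log^{12}n$. This is closely related to the first conjecture, with the colors as the third part.

In this paper we prove both conjectures with exactly $n$ colors and with an error term of the optimal order. We do so by replacing the $k$-out model with a general class of distributions. Informally, our theorem says that if a simple switching argument shows that a random member of a family contains each edge with probability at most $r$, then one can pack about $p/r$ rainbow members.

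Let $\cF$ be a nonempty family of $\ell$-element subsets of a finite set $E$, and let $\cF_e=\{A\setminus\{e\}: e\in A\in\cF\}$. A \emph{switching from $e$ to $e'$} consists of an injection $\phi$ from a subset of $\cF_e$ into $\cF_{e'}$, a set $D\subseteq E$ and an injection $\psi\colon D\to E\setminus D$. We require that for each $P$ in the domain of $\phi$, either $\phi(P)=P$, or $\phi(P)$ arises from $P$ by replacing one element $f\in D$ with $\psi(f)$.

\begin{definition}\label{def:sw}
Let $0<r\le1$ and $b\ge2$. The family $\cF$ is \emph{$(r,b)$-switchable} if the following hold.
\begin{enumerate}[(S1)]
\item A uniformly random $A\in\cF$ satisfies $\Pr[R\subseteq A]\le(br)^{|R|}$ for all $R\subseteq E$.
\item For every $e$ with $\cF_e\neq\emptyset$ there are a set $S\subseteq E$ with $|S|\le b/r$, an integer $1\le h\le b$, and switchings $(\phi_{e'},D_{e'},\psi_{e'})$ from $e$ to each $e'\in S$, such that
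\begin{enumerate}[(a)]
\item every $P\in\cF_e$ lies in the domains of at least $h/r$ of the maps $\phi_{e'}$;
\item every member of $\cF$ has at most $h$ elements in $S$, and at most $b$ elements in each set $D_{e'}\cup\psi_{e'}(D_{e'})$;
\item every $f\in E$ lies in at most $b/(r\ell)$ of the sets $D_{e'}$.
\end{enumerate}
\end{enumerate}
\end{definition}

Double counting gives $|\cF_e|h/r\le h|\cF|$. Hence $\Pr[e\in A]\le r$ for all $e$, and in particular $r\ge1/|E|$. Let $W_p$ be the $p$-random subset of $E$ with independent uniform colors from $[c]$, so that $W_p\sim\cG_c(G,p)$ when $E=E(G)$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For all $a,b$ there is $C$ with the following property. Let $\cF$ be an $(r,b)$-switchable family of $\ell$-subsets of a set of size $N\ge2$, where $\ell\ge\log^3N$. Let $c\ge\ell$, $p\in(0,1]$ and $\tau=p/r$, and let $t\le\tau-C\sqrt{\tau\log N}$ be a positive integer. Then $W_p$ can be coupled with random sets $A_1,\dots,A_t$ so that
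\begin{enumerate}[(i)]
\item each $A_i$ is uniformly distributed on $\cF$, and
\item with probability at least $1-N^{-a}$, the $A_i$ are pairwise disjoint rainbow subsets of $W_p$.
\end{enumerate}
\end{theorem}

After a suitable conditioning, all but a few edges of a $k$-out graph form a uniformly random member of a switchable family. This leads to the following strengthening of the main theorem of~\cite{FKMS}.

\begin{theorem}\label{thm:kout}
For every $a$ there is $C$ with the following property. Let $G$ be a graph on $n$ vertices, let $1\le k\le\delta(G)$, $c\ge kn$, $p\in(0,1]$ and $\tau=\delta(G)p/(2k)$, and let $t\le\tau-C\sqrt{\tau\log n}$ be a positive integer. Then $H\sim\cG_c(G,p)$ can be coupled with graphs $H_1,\dots,H_t$ so that
\begin{enumerate}[(i)]
\item $H_i\sim\cG_{k\text{-out}}(G)$ for every $i$, and
\item with probability at least $1-n^{-a}$, the $H_i$ are edge-disjoint rainbow subgraphs of $H$.
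\end{enumerate}
\end{theorem}

Letting $a$ grow slowly recovers \cite[Theorem 1.2]{FKMS}. Here, in addition, $k$ may be $1$ or grow with $n$, the distribution is exact, and the error term is sharp. The next two theorems prove the conjectures.

\begin{theorem}\label{thm:pm}
There is $C$ such that for all $c\ge n$ and all $p$, w.h.p.\ $\cG_c(K_{n,n},p)$ contains at least $np-C\sqrt{np\log n}$ edge-disjoint rainbow perfect matchings.
\end{theorem}

\begin{theorem}\label{thm:ham}
There is $C$ such that for all $c\ge n$ and all $p$, w.h.p.\ $\cG_c(n,p)$ contains at least $np/2-C\sqrt{np\log n}$ edge-disjoint rainbow Hamilton cycles.
\end{theorem}

Theorem~\ref{thm:ham} is a special case of our last application. It improves \cite[Theorem 1.8]{FKMS}, where $O_\eps(n)$ colors give $\Theta_\eps(np)$ cycles.

\begin{theorem}\label{thm:dirac}
For every $\eps>0$ there is $C$ such that if $G$ has $n$ vertices, $\delta(G)\ge(1+\eps)n/2$ and $c\ge n$, then w.h.p.\ $\cG_c(G,p)$ contains at least $(\delta(G)-n/2)p-C\sqrt{np\log n}$ edge-disjoint rainbow Hamilton cycles.
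\end{theorem}

The number of colors in Theorems~\ref{thm:pm} and~\ref{thm:ham} is clearly the least possible. The error terms in Theorems~\ref{thm:kout}--\ref{thm:ham} are optimal up to the value of $C$ (Remark~\ref{rem:sharp}). We do not determine the packing number exactly. For Hamilton cycles in $H\sim\cG_n(n,p)$ one would expect it to be the minimum of $\lfloor\delta(H)/2\rfloor$ and the size of the smallest color class. Our results also say nothing when $np$ is below a large constant times $\log n$, and we do not claim that the leading term in Theorem~\ref{thm:dirac} is optimal for general $G$.

The proof plants a random rainbow member of $\cF$ in $W_p$ and shows that the result embeds in $W_{p'}$, where $p'$ is only slightly larger than $p$. Read backwards, this extracts one member and leaves behind a slightly sparser random colored set, so the step can be repeated. The embedding requires that no colored edge lies in too many members. Estimates of this kind, proved by changing one vertex at a time, are central to the work of Johansson, Kahn and Vu~\cite{JKV}, and we follow that idea. We replace their entropy argument by an overlap bound in the planted model, as in the proof by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} of the spread lemma of~\cite{FKNP}. Coupling edge by edge through conditional probabilities is familiar from online sprinkling~\cite{FV} and from work on the sandwich conjecture (see~\cite{BIM}).

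\subsection{Notation and terminology}

Logarithms are natural unless a base is shown, $x_+=\max\{x,0\}$, and w.h.p.\ means with probability tending to $1$. Throughout, $N=|E|$ and $L=\log N$. A \emph{point} $e_i$ is an element $e\in E$ together with a color $i\in[c]$. A \emph{colored set} $Y$ is a set of points in which each element occurs at most once. We write $Y_e$ for the color of $e$ in $Y$, with $Y_e=0$ if $e$ does not occur. The colored set $A\vee Y$ agrees with $A$ on the elements that occur in $A$, and with $Y$ elsewhere. We obtain $Y-A$ from $Y$ by deleting all elements that occur in $A$, whatever their colors. In the expressions $A\vee W_p$ and $W_p-A$, the set $W_p$ is independent of $A$.

We write $U\preceq_\gamma U'$ if $U$ and $U'$ can be coupled so that $U\subseteq U'$ with probability at least $1-\gamma$. Such couplings can be composed, and their errors add.

\section{Tools and auxiliary results}

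\subsection{Probabilistic tools}

Besides the Chernoff bounds, we need a one-sided comparison between two random sums. Its proof combines standard ideas from self-normalized inequalities~\cite{PLS} and decoupling. A pair $(\xi,\xi')$ is \emph{exchangeable} if it has the same distribution as $(\xi',\xi)$.

\begin{lemma}\label{lem:compare}
Let $(\xi_z,\xi'_z)$, $z\in I$, be finitely many independent pairs, all but at most $b$ of them exchangeable. For each $z$ let $u_z$ be a random function which is a sum of nonnegative functions, each determined by at most $b$ pairs with indices other than $z$. Put
\[\Delta=\sum_z\big(u_z(\xi_z)-u_z(\xi_z')\big),\qquad V=\sum_z u_z(\xi_z)^2,\qquad \kappa=2\cdot4^{b+1}.\]
Then
\begin{equation}\label{eq:mgf}
\E\exp(\theta\Delta-\kappa\theta^2V)\le \ee^{b}\quad\text{for all }\theta>0.
\end{equation}
\end{lemma}

\begin{proof}
For $s\ge0$ we have $\ee^{s-2s^2}\le \ee^{s/(1+2s)}\le1+s/(1+s)\le2-\ee^{-s}$. Taking $s=|u-v|$ shows that $\ee^{u-v-2u^2}+\ee^{v-u-2v^2}\le2$ for all $u,v\ge0$. So for nonnegative $U,U'$, the expectation of $\ee^{U-U'-2U^2}$ is at most $1$ if $(U,U')$ is exchangeable, and it is always at most $\ee^{1/8}$. If the $u_z$ are deterministic, independence gives \eqref{eq:mgf} with $2$ in place of $\kappa$.

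In general, let $J$ be a uniformly random subset of $I$. If a summand of $u_z$ is determined by the pairs indexed by $I'$, multiply it by $2^{1+|I'|}\mathbf 1[z\in J,\ I'\cap J=\emptyset]$. The resulting functions $u_z^J$ satisfy $\E_Ju_z^J=u_z$ and $u_z^J\le2^{b+1}u_z$, and they vanish for $z\notin J$. They are deterministic given $J$ and the pairs outside $J$. Writing $\Delta^J$ for the corresponding sum, the first case gives $\E\exp(\theta\Delta^J-\kappa\theta^2V)\le \ee^b$. Now apply Jensen's inequality to the average over $J$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\Delta,V$ satisfy \eqref{eq:mgf}, and let $M$ be a positive integer. Suppose that $V\in\{0\}\cup[2^{-M},2^M]$, and that $\Delta\le0$ whenever $V=0$. Then for $\lambda>0$,
\[\Pr\big[\Delta>(2\kappa+1)\sqrt{\lambda V}\big]\le(2M+1)\ee^{b-\lambda}.\]
\end{lemma}

\begin{proof}
By Markov's inequality, outside an event of the stated probability we have $\Delta\le\kappa\theta V+\lambda/\theta$ for all $\theta=\sqrt{\lambda2^{-s}}$ with $s\in\{-M,\dots,M\}$. If $V>0$, choose $s$ with $2^s\le V\le2^{s+1}$.
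\end{proof}

\subsection{Couplings}

\begin{lemma}\label{lem:seq}
Let $U$ be a random colored set and let $p\le1$. Order $E$, and for each $e$ let $\mathcal H_e$ be a random variable that determines $(U_f)_{f<e}$. Then $U\preceq_\gamma W_p$, where
\[\gamma=\sum_{e\in E}\sum_{i\in[c]}\E\big(\Pr[U_e=i\mid\mathcal H_e]-p/c\big)_+.\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may assume that $\mathcal H_e=(U_f)_{f<e}$. Generate both sets one element at a time. At $e$, give probability $\min\{\Pr[U_e=i\mid\mathcal H_e],p/c\}$ to the outcome that both sets receive color $i$, and complete the coupling arbitrarily. The expected number of points of $U$ outside $W_p$ is at most $\gamma$.
\end{proof}

Let $\Lambda\ge1$. We call a random colored set $A$ \emph{$(r,\Lambda,\gamma)$-concealable} if
\[A\vee W_p\preceq_\gamma W_{p'}\quad\text{whenever}\quad p\ge\Lambda r\quad\text{and}\quad p+(1-p)r+r\sqrt{\Lambda r/p}\le p'\le1.\]
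The factor $1-p$ is what allows us to treat $p$ up to $1$.

\begin{lemma}\label{lem:pack}
Let $A$ be $(r,\Lambda,\gamma)$-concealable, let $p\in(0,1]$ and $\tau=p/r$, and let $t\le\tau-20\sqrt{\Lambda\tau}$ be a positive integer. Then $W_p$ can be coupled with $A_1,\dots,A_t$, each distributed as $A$, so that with probability at least $1-2t\gamma$ all $A_i$ are contained in $W_p$ and no two share an element.
\end{lemma}

\begin{proof}
We first extract one set. For $4\Lambda r\le s\le1-2\Lambda r$, put
\[\eta=r\sqrt{2\Lambda r/\min\{s,1-s\}}\le r,\qquad s'=s-r-2\eta>0,\]
and define $q$ by $q+(1-q)r=s-\eta$. Then $s/2\le q\le s$. Concealability at the densities $q$ and $1-q$ gives
\[A\vee W_q\preceq_\gamma W_s\qquad\text{and}\qquad A\vee W_{1-q}\preceq_\gamma W_{1-s'},\]
where we used $1-q+qr+\eta=1-s'$. In the second relation, forget the colors, take complements in $E$, and color $E$ afresh uniformly at random. This gives $W_{s'}\preceq_\gamma W_q-A$. Gluing the two couplings along $(A,W_q)$, we get a coupling in which, with probability at least $1-2\gamma$, the set $W_s$ contains both $A$ and $W_{s'}$, and these two share no element.

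Start from $s_0=p-2\Lambda r$ and put $s_{j+1}=s_j'$ for as long as $s_j\ge4\Lambda r$. Let $u\le\tau$ be the number of steps. Composing the couplings, we see that it suffices to prove $u\ge t$. For $j<u$ we have $s_j\ge(u-j)r$ and $1-s_j\ge(j+1)r$. So the values of $\eta$ sum to at most $2r\sqrt{2\Lambda}\sum_{j=1}^uj^{-1/2}\le6r\sqrt{\Lambda\tau}$. Therefore
\[p-6\Lambda r\le s_0-s_u\le ur+12r\sqrt{\Lambda\tau}.\]
As $t\geq1$ forces $\tau\ge\Lambda$, we obtain $u\ge\tau-18\sqrt{\Lambda\tau}\geq t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section $\cF$ is $(r,b)$-switchable, $\log^3N\le\ell\le c\le N^3$, and $N$ is large. We put $K=p/r$ and note that $K\le N$. The letter $C$ denotes constants that depend only on $a$ and $b$ and may change from line to line. We assume that $K/L$ is sufficiently large compared with these constants.

Let $\cA$ be the family of all members of $\cF$ with all their injective colorings. Let $A\in\cA$ be uniformly random, and let $Y=A\vee W_p$. For points $x_1,\dots,x_s$, let $\Phi(x_1,\dots,x_s)$ be the number of sets $Q\subseteq Y$ of size $\ell-s$ with $Q\cup\{x_1,\dots,x_s\}\in\cA$. The points $x_1,\dots,x_s$ need not lie in $Y$. In particular, $\Phi\ge1$ is the number of members of $\cA$ inside $Y$. A count involving a point of ``color $0$'' is zero by convention.

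\begin{lemma}\label{lem:flat}
Let $\eps=C\sqrt{L/K}$. With probability at least $1-N^{-a}$, every point $e_i$ satisfies
\[\Phi(e_i)\le(1+\eps)\frac{\Phi}{K}\qquad\text{and}\qquad \Phi(e_i)\le\frac1c\sum_{j\in[c]}\Phi(e_j)+\eps\frac\Phi K.\]
\end{lemma}

\begin{proof}
Throughout, $T$ is either empty or a single point. For a point $x$, put
\[\Gamma(T,x)=\sum_{y\in Y}\Phi(T,x,y)^2.\]
This is the sum of $|P\cap P'|$ over all ordered pairs of sets $P,P'$ counted by $\Phi(T,x)$.

\medskip\noindent\textbf{Step I: overlaps.}
We show that with probability at least $1-N^{-a-1}$, for all $x$ and all $T\subseteq Y$,
\begin{equation}\label{eq:overlap}
\Gamma(T,x)\le m\,\Phi(T,x)^2+\Phi^2/K^4,\qquad\text{where }m=C(\ell/K+L).
\end{equation}
By (S1) and the inequality $c(c-1)\cdots(c-s+1)\ge(c/\ee)^s$, any $s$ given points lie in $A$ with probability at most $(\ee br/c)^s$. Hence every set $P$ of at most $\ell$ points satisfies
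\begin{equation}\label{eq:spread}
\frac1{|\cA|}\sum_{A'\in\cA}(2c/p)^{|P\cap A'|}\le\sum_{R\subseteq P}(2c/p)^{|R|}(\ee br/c)^{|R|}\le \ee^{6b\ell/K}.
\end{equation}
Let $\Xi=\sum_x\sum_{P,P'}2^{|P\cap P'|}$, where $P,P'$ range over the sets counted by $\Phi(x)$. Write $\E_0$ for the expectation when $Y$ is replaced by $W_p$, and put $\mu=\E_0\Phi=|\cA|(p/c)^\ell$. There are $\ell|\cA|$ pairs $(x,P)$ with $x\notin P$ and $P\cup\{x\}\in\cA$, and
\[\Pr[P\cup P'\subseteq W_p]\le(p/c)^{2\ell-2-|P\cap P'|}.\]
So \eqref{eq:spread}, together with $p\ge r\geq1/N$, gives
\[\E_0\Xi\le\ell(c/p)^2\mu^2\ee^{6b\ell/K}\le N^9\mu^2\ee^{6b\ell/K}.\]
The distribution of $Y$ has density $\Phi/\mu$ with respect to that of $W_p$. Therefore
\[\E\big[\sqrt\Xi/\Phi\big]\le\E_0\big[\sqrt\Xi\big]/\mu\le N^5\ee^{3b\ell/K}.\]
By Markov's inequality, $\Xi\le2^m\Phi^2/K^4$ with the required probability. Since $s\le m+2^{s-m}$ for all $s$, we have $\Gamma(T,x)\le m\Phi(T,x)^2+2^{-m}\Xi$. (When $T$ is a point of $Y$, add it to $P$ and $P'$ to obtain a pair counted in $\Xi$.) This proves \eqref{eq:overlap}.

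\medskip\noindent\textbf{Step II: three comparisons.}
Fix $T$ and $x=e_i$ with $\cF_e\ne\emptyset$, and take $S$, $h$ and the switchings from (S2). Each of the inequalities \eqref{eq:color}--\eqref{eq:star} below follows from Lemmas~\ref{lem:compare} and~\ref{lem:tail}, with $M=N^2$ and $\lambda=CL$. The nonzero values of $V$ lie in the required range because $p/c\ge N^{-4}$ and all counts are integers of size at most $N^{4N}$. There are $N^{O(1)}$ inequalities in total, so with probability at least $1-N^{-a-1}$ they all hold. In each case we condition on $A$. The variables $Y_f$ are then independent, and those with $f$ not in $A$ are identically distributed.

\emph{Changing the color.} For every color $j$ other than that of $T$,
\begin{equation}\label{eq:color}
\Phi(T,e_j)\ge\Phi(T,x)-C\sqrt{LV_j},\qquad V_j=\sum_{f:\,Y_f=j}\Phi(T,x,f_j)^2.
\end{equation}
This is trivial if $j=i$ or if $T$ has color $i$. Otherwise, condition also on $I=\{f:Y_f\in\{i,j\}\}$ and on $Y$ outside $I$. This determines the numbers $\Phi(T,x,f_j)$, since the sets they count avoid both colors. Use the pairs $(\mathbf 1[Y_f=j],\mathbf 1[Y_f=i])$ for $f\in I$, all but at most two of which are exchangeable, and let $u_f(s)=s\,\Phi(T,x,f_j)$. Sets that avoid both colors contribute equally to $\Phi(T,x)$ and $\Phi(T,e_j)$. Thus $\Delta=\Phi(T,x)-\Phi(T,e_j)$ and $V=V_j$.

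\emph{Changing the element.} For $e'\in S$, let $\Phi_{e'}(T,x)$ count those sets $P$ counted by $\Phi(T,x)$ for which the uncolored set underlying $P\cup T$ lies in the domain of $\phi_{e'}$. If the element of $T$ is not in $D_{e'}$ (or $T$ is empty), then
\begin{equation}\label{eq:element}
\Phi(T,e'_i)\ge\Phi_{e'}(T,x)-C\sqrt{LV_{e'}},\qquad V_{e'}=\sum_{f\in D_{e'}}\Phi(T,x,f_{Y_f})^2.
\end{equation}
To see this, drop the subscript $e'$ from $\phi,D,\psi$ and condition on $Y$ outside $D\cup\psi(D)$. Use the pairs $(Y_f,Y_{\psi(f)})$ for $f\in D$. By (b), all but at most $b$ of them are exchangeable. Let $u_f(j)$ be the number of $Q$ counted by $\Phi(T,x,f_j)$ such that $\phi$ is defined on the set underlying $Q\cup T\cup\{f_j\}$ and replaces $f$ there. Each candidate $Q$ avoids $f$ and $\psi(f)$ and meets at most $b$ pairs, so Lemma~\ref{lem:compare} applies.

Let $F$ be the contribution to $\Phi_{e'}(T,x)$ of the sets fixed by $\phi$. Then
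\[\Phi_{e'}(T,x)=F+\sum_fu_f(Y_f),\qquad \Phi(T,e'_i)\ge F+\sum_fu_f(Y_{\psi(f)}).\]
For the inequality, let $\psi(f)$ inherit the color of $f$ and use the injectivity of $\phi$. Since $V\le V_{e'}$, we get \eqref{eq:element}.

\emph{Counting through $S$.} We have
\begin{equation}\label{eq:star}
h\Phi(T)\ge\frac pc\sum_{f\in S}\sum_{j\in[c]}\Phi(T,f_j)-C\Big(L\,\frac pc\sum_{f\in S}\sum_{j\in[c]}\Phi(T,f_j)^2\Big)^{1/2}.
\end{equation}
Indeed, let $Y'$ be an independent copy of $W_p$, and condition on $Y$ outside $S$. Apply Lemma~\ref{lem:compare} to the pairs $(Y'_f,Y_f)$ for $f\in S$, with $u_f(j)=\Phi(T,f_j)$. Its hypotheses hold by (b). By Jensen's inequality, \eqref{eq:mgf} remains true when $\Delta$ and $V$ are replaced by their averages over $Y'$. Now apply Lemma~\ref{lem:tail}, and note that $\sum_{f\in S}u_f(Y_f)\le h\Phi(T)$ by (b).

\medskip\noindent\textbf{Step III: averaging.}
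From now on we assume \eqref{eq:overlap}--\eqref{eq:star}. Fix $T$, and suppose that $w>0$ and $\Omega\ge\max\{\ell/K,|T|\}$ satisfy
\begin{equation}\label{eq:hyp}
\Phi(T,x)\le w\quad\text{and}\quad\Gamma(T,x)\le\Omega w^2\qquad\text{for all }x.
\end{equation}
We claim that, with $\eta=C\sqrt{L\Omega/\ell}$, every point $e_i$ satisfies
\begin{equation}\label{eq:claim}
\Phi(T,e_i)\le\frac1c\sum_j\Phi(T,e_j)+\eta w\qquad\text{and}\qquad\Phi(T,e_i)\le\frac{\Phi(T)}K+3\eta w.
\end{equation}
We may assume that $\cF_e\ne\emptyset$. Sum \eqref{eq:color} over the $c-|T|$ permitted colors. We have $\sum_jV_j\le\Omega w^2$, $c\ge\ell$ and $|T|/\ell\le\sqrt{\Omega/\ell}$, so the Cauchy--Schwarz inequality gives the first bound.

Next, sum \eqref{eq:element} over the permitted $e'\in S$. By (a) and (c), the main terms add up to at least $(h/r-|T|b/(r\ell))\Phi(T,e_i)$. By (c) we also have $\sum_{e'}V_{e'}\le b\Omega w^2/(r\ell)$. Since $|S|\le b/r$, it follows that
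\[\sum_{f\in S}\Phi(T,f_i)\ge\frac hr\big(\Phi(T,e_i)-\eta w\big).\]
This holds for every color. Averaging over the colors and using the first bound in \eqref{eq:claim}, we see that the main term of \eqref{eq:star} is at least $hK(\Phi(T,e_i)-2\eta w)$. The error term of \eqref{eq:star} is at most $C\sqrt{Lp|S|}\,w\le K\eta w$, because $\Omega\geq \ell/K$. This proves the second bound.

We apply the claim twice. First, for $T\subseteq Y$, take
\[w=\max\big\{\max_x\Phi(T,x),\ \Phi/K^2\big\},\qquad\Omega=m+1.\]
Then \eqref{eq:hyp} follows from \eqref{eq:overlap}. Since $L\Omega/\ell\le C(L/K+L^2/\ell)$, we have $3\eta\le1/2$. So \eqref{eq:claim} gives $w\le\max\{2\Phi(T)/K,\Phi/K^2\}$. Using this for $T=\emptyset$ and then for $T=\{y\}$, we obtain
\[\Phi(x)\le2\Phi/K\qquad\text{and}\qquad\Phi(x,y)\le4\Phi/K^2\qquad\text{for all $x$ and all $y\in Y$}.\]
As $\sum_{y\in Y}\Phi(x,y)=(\ell-1)\Phi(x)$, this implies $\Gamma(\emptyset,x)\le8\ell\Phi^2/K^3$. Hence \eqref{eq:hyp} holds with $T=\emptyset$, $w=2\Phi/K$ and $\Omega=2\ell/K$. Now $\eta\le C\sqrt{L/K}$, and \eqref{eq:claim} gives the lemma.
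\end{proof}

We now turn these counts into a coupling. For use with $k$-outs, we allow the planted set to avoid some colors.

\begin{proposition}\label{prop:hide}
Let $\max\{\ell,c/2\}\le c'\le c$, and let $A$ be a uniformly random member of $\cF$ with a uniformly random injective coloring from $[c']$. Then $A\vee W_p\preceq_{N^{-a}}W_{p'}$ whenever
\[p+(1-p)r+Cr\Big(\sqrt{L/K}+\frac{c-c'}c\Big)\le p'\le1.\]
\end{proposition}

\begin{proof}
Let $Y=A\vee W_p$. Deleting the points with colors above $c'$ gives the model of Lemma~\ref{lem:flat}, with $c'$ colors and density $pc'/c\geq p/2$. Let $\Phi$ refer to that model, and apply the lemma with $a+1$ in place of $a$.

Fix $e$, let $\mathcal H_e=(Y_f)_{f\ne e}$, and put $\pi_i=\Pr[e_i\in A\mid\mathcal H_e]$ and $\pi=\sum_i\pi_i$. For $i>c'$ we have $\pi_i=0$. For $i\le c'$, Bayes' formula gives
\[\pi_i=\frac{(p/c)\Phi(e_i)}{\Phi^-+(p/c)\sum_{j\le c'}\Phi(e_j)},\]
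where $\Phi^-=\Phi-\Phi(e_{Y_e})$ counts the members inside $Y$ that avoid $e$. On the event of Lemma~\ref{lem:flat} we have $\Phi^-\ge(1-4/K)\Phi$. So on this event, with $\eps=C\sqrt{L/K}$,
\[\pi\le(1+\eps)r\qquad\text{and}\qquad c'\pi_i\le\pi+\eps r.\]
Consequently
\[c\Pr[Y_e=i\mid\mathcal H_e]=c\pi_i+(1-\pi)p\le p+(1-p)\pi+\Big(\frac c{c'}-1\Big)\pi+2\eps r\le p'.\]
Since $\sum_i\Pr[Y_e=i\mid\mathcal H_e]\le1$ always, Lemma~\ref{lem:seq} applies with $\gamma\le N\cdot N^{-a-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\tau\le N$, we may assume that $N$ is large, since otherwise there is no admissible $t$. We may also assume that $c\le N^3$. Otherwise, group the colors into $N^2$ classes of equal size, leaving fewer than $N^2$ colors over. Delete the elements with leftover colors, and treat each class as one color. This lowers $\tau$ by at most $1$, and sets that are rainbow for the classes are rainbow for the original colors.

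By Proposition~\ref{prop:hide} with $c'=c$, a uniformly random member of $\cA$ is $(r,CL,N^{-a-2})$-concealable. The theorem follows from Lemma~\ref{lem:pack}.
\end{proof}

\section{Applications}

We begin with $k$-outs. The edges chosen by both of their endpoints need separate treatment.

\begin{proof}[Proof of Theorem~\ref{thm:kout}]
Let $E=E(G)$, $\delta=\delta(G)$, $r=2k/\delta$ and $\beta=\sqrt{rL}$. We may assume that $\tau/\log n$ is large. Then $n$ is large, $n\le N\le n^2$, and $\beta$ is as small as we like. As above, we may assume that $c\le N^3$. Let $A$ be a sample of $\cG_{k\text{-out}}(G)$ with a uniformly random injective coloring. By Lemma~\ref{lem:pack}, it suffices to show that $A$ is $(r,CL,N^{-a-2})$-concealable. In the rest of the proof, all failure probabilities are at most $N^{-a-5}$, which is achieved by taking the constants large.

Give each vertex $k$ \emph{slots}, and let it fill them with a uniformly random sequence of $k$ distinct incident edges. Let $B$ be the set of edges selected twice. A slot is \emph{closed} if it selected an edge of $B$, and \emph{open} otherwise. Assign each edge of $A\setminus B$ to the slot that selected it. Assign each edge $uv\notin A$, independently, to a uniformly random one of the $2k$ slots at $u$ and $v$. The \emph{block} of an open slot is the set of edges assigned to it.

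Let $Z$ record the selections of the closed slots, the colors of $B$, and the assignment. Every choice of one edge from each block is an outcome compatible with $Z$, and all these outcomes have the same probability. So given $Z$, the set $A\setminus B$ is a uniformly random transversal of the blocks, with a uniformly random injective coloring from the $c'=c-|B|$ colors not used on $B$.

Outside events of negligible probability, the following hold.
\begin{enumerate}[(1)]
\item \emph{Every vertex $v$ has $d_A(v)\le\beta d_G(v)$.} Indeed, $d_A(v)$ is at most $k\le rd_G(v)/2$ plus a sum of independent indicators with mean at most $rd_G(v)/2$. By the Chernoff bound, $d_A(v)\le2rd_G(v)+CL\le C\beta^2d_G(v)$.
\item \emph{Every block has size at least $(1-C\beta)/r$.} Given $A$ satisfying (1), the size is at least a binomial variable with mean at least $(1-\beta)/r$, so this follows from the Chernoff bound.
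\item \emph{$|B|\le\beta kn$.} A given set of edges lies in $B$ with probability at most the product of $k^2/(d_G(u)d_G(v))$ over its edges $uv$. These numbers sum to at most $k^2n/(2\delta)=rkn/4$ over $E$. Hence
\begin{equation}\label{eq:B}\Pr[|B|\ge s]\le\big(\ee rkn/(4s)\big)^s.\end{equation}
Take $s=\lceil\beta kn\rceil\ge\sqrt{nL}$.
\end{enumerate}

Suppose that $Z$ satisfies (2) and (3), and put $r_1=r/(1-C\beta)$. The transversals form an $(r_1,2)$-switchable family: take $S$ to be any $\lceil1/r_1\rceil$ edges in the block of $e$, with $h=1$, $\phi$ the identity and $D=\emptyset$. Its members have $kn-2|B|\ge n/2$ elements, and $(c-c')/c\le\beta$.

Let $p\ge CrL$, and note that $r\le\beta\le\sqrt{rL/p}$. Applying Proposition~\ref{prop:hide} conditionally on $Z$, we can embed $(A\setminus B)\vee W_p$ in $W_{p_1}$, where
\[p_1=p+(1-p)r+Cr\sqrt{rL/p}.\]
For the remaining values of $Z$, couple arbitrarily. The set $W_{p_1}$ has the same distribution for every $Z$, so it is independent of the colored set $B$. Thus $A\vee W_p$ embeds in $B\vee W_{p_1}$. It remains to embed $B\vee W_{p_1}$ in $W_{p_1+2r^2}$, as the term $2r^2$ is absorbed by increasing $C$.

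Order $E$, and let $\sigma_e$ be the probability that $e\in B$, given which earlier edges lie in $B$. Consider an outcome of the selections that satisfies (1) and has $e=uv\in B$. Redirect the two slots that selected $e$ to edges outside $A$. There are at least $(\delta/2)^2$ ways to do this, and each removes $e$ from $B$ and leaves the rest of $B$ unchanged. Every outcome is produced in at most $k^2$ ways, and all outcomes are equally likely. So, given the earlier part of $B$, the probability that $e\in B$ and (1) holds is at most $4k^2/\delta^2=r^2$. Therefore
\[\E(\sigma_e-r^2)_+\le\Pr[\text{(1) fails}].\]
Let $\mathcal H_e$ consist of the colored sets $B$ and $W_{p_1}$ restricted to the edges before $e$. Since $|B|\le c/2$, the probability given $\mathcal H_e$ that $e$ has color $i$ in $B\vee W_{p_1}$ is at most $(p_1+2\sigma_e)/c$. Lemma~\ref{lem:seq} now gives the required embedding, with error at most $2N\Pr[\text{(1) fails}]$.
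\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
By Theorem~\ref{thm:main}, it suffices to check that the perfect matchings of $K_{n,n}$ are $(1/n,3)$-switchable. Condition (S1) holds because $(n-s)!/n!\le(\ee/n)^s$. For $e=uv$, let $S$ be the set of edges at $v$ and let $h=1$. The switching from $e$ to $e$ is the identity. For $e'=u'v\ne e$, let $D$ be the set of edges at $u'$, let $\psi(u'z)=uz$, and let $\phi$ replace the edge of $P$ at $u'$ by its image under $\psi$. All $n$ switchings are defined on the whole of $\cF_e$, and (a)--(c) are immediate.
\end{proof}

For Hamilton cycles, the switchings are P\'osa's rotations~\cite{Po}. To check (S1) we use the following result.

\begin{lemma}[Cuckler and Kahn~\cite{CK}]\label{lem:ck}
Every graph on $n$ vertices with minimum degree at least $n/2$ has at least $n!/(2+o(1))^n$ Hamilton cycles.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:ham} and~\ref{thm:dirac}]
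Let $\cF$ be the family of Hamilton cycles of $G$, and put $r=2/(2\delta(G)-n+1)$, so that $2/n\le r\le2/(\eps n)$. We show that $\cF$ is $(r,b)$-switchable for some $b=b(\eps)$. Theorem~\ref{thm:dirac} then follows from Theorem~\ref{thm:main}, and Theorem~\ref{thm:ham} is the case $G=K_n$.

For $e=uv$, let $S$ be the set of edges at $v$ and let $h=2$. The switching from $e$ to $e$ is the identity, with $D=\emptyset$. For $e'=u'v\ne e$, let
\[D=\{u'z\in E(G):uz\in E(G)\},\qquad\psi(u'z)=uz.\]
A member $P$ of $\cF_e$ is a Hamilton path from $v$ to $u$. Let $z$ be the predecessor of $u'$ on it. If $uz\in E(G)$, let $\phi(P)$ be the Hamilton path from $v$ to $u'$ obtained by replacing $u'z$ with $uz$. This map is injective, since $z$ is the predecessor of $u$ on $\phi(P)$.

Write $P=v_1\cdots v_n$, where $v_1=v$ and $v_n=u$. The switchings defined at $P$ correspond to the indices $j\in[n-1]$ with $v_ju\in E(G)$ and $v_{j+1}v\in E(G)$, where $j=n-1$ gives the identity. There are at least $2\delta(G)-(n-1)=h/r$ such indices, which proves (a). A Hamilton cycle has two edges in $S$ and at most four in $D\cup\psi(D)$. Every edge lies in at most two of the sets $D$, and $|S|\le n$. So (S2) holds for $b\ge4/\eps$.

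For (S1), let $R$ be a set of $s\geq 1$ edges, and suppose first that $s\le\eps n/2$. Fix $e=uv\in R$. For every cycle containing $R$, at least $\eps n/2$ of the switchings above remove no edge of $R\setminus\{e\}$, and so produce a cycle containing $R\setminus\{e\}$. Every cycle is produced at most twice, once for each of its edges at $v$. By induction, $\Pr[R\subseteq A]\le(4/(\eps n))^s$.

If $\eps n/2<s\le n$, then $R$ lies in at most $2^s(n-s)!$ Hamilton cycles of $K_n$. By Lemma~\ref{lem:ck}, for large $n$,
\[\Pr[R\subseteq A]\le\frac{3^n2^s(n-s)!}{n!}\le\Big(\frac{2\ee\cdot3^{2/\eps}}n\Big)^s.\]
Since $r\geq 2/n$, this proves (S1).
\end{proof}

\begin{remark}\label{rem:sharp}
The error terms are of the right order. Consider Theorems~\ref{thm:pm} and~\ref{thm:ham} with $c=n$, and Theorem~\ref{thm:kout} with $G=K_n$, $k$ fixed and $c=kn$. In each case the size of a color class is binomial, with success probability $p/c=o(1)$ and mean $\tau$, where $\tau$ is $np$, $(n-1)p/2$ and $(n-1)p/(2k)$ respectively.

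Let $\tau\ge\log n$. By the standard lower bound on binomial tails, there is a constant $c_0>0$ such that a class has size at most $\tau-c_0\sqrt{\tau\log n}$ with probability at least $n^{-1/5}$. These events are pairwise negatively correlated. So by Chebyshev's inequality, w.h.p.\ there is a set of $\lceil n^{3/4}\rceil$ classes that are this small.

A rainbow perfect matching or Hamilton cycle uses every color, so at most $\tau-c_0\sqrt{\tau\log n}$ of them can be packed. By \eqref{eq:B}, w.h.p.\ each rainbow $k$-out in a packing as in Theorem~\ref{thm:kout} misses at most $\log^2n$ colors. Counting the edges in the small classes and using $\tau\le n$ gives $t\le\tau-(c_0/2)\sqrt{\tau\log n}$.
\end{remark}

\end{document}
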